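\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Interruptible perfect sampling]{Interruptible perfect sampling in polynomial time\\ for matroids and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
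We show how to sample exactly from the bases of a matroid, from a convex body, and from a general log-concave density, in time that is polynomial on every run and with an exponentially small chance of reporting failure. This gives polynomial-time perfect samplers that are interruptible in the sense of Fill (1998), for problems where deterministic approximate counting is provably impossible. We also prove that rapid mixing alone does not yield such samplers.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Two of the main achievements of Markov chain Monte Carlo concern objects presented by an oracle. Dyer, Frieze, and Kannan~\cite{DFK} sampled almost uniformly from a convex body in polynomial time, and their result was later extended to log-concave densities (see Lov\'asz and Vempala~\cite{LV}). Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV} did the same for the bases of a matroid. In both cases the error can be made very small, but it is not zero.

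Coupling from the past (Propp and Wilson~\cite{PW}) removes the error, when it can be implemented. Its running time is correlated with its output, however, so any limit on the user's time brings a bias back. Fill~\cite{Fill} introduced an \emph{interruptible} algorithm, one whose running time and output are independent, and Fill, Machida, Murdoch, and Rosenthal~\cite{FMMR} extended it to general chains. The extension is efficient only if one can certify cheaply that the trajectories from all states have coalesced. Other interruptible methods, such as those of Fill and Huber~\cite{FH} and Feng, Guo, and Yin~\cite{FGY}, rely for their efficiency on local interactions.

There are also two general reductions from approximate to exact computation. Jerrum, Valiant, and Vazirani~\cite{JVV} obtain exact samples in bounded time from \emph{deterministic} approximate counting. That route is closed here: no deterministic polynomial-time algorithm approximates the volume of a convex body (B\'ar\'any and F\"uredi~\cite{BF}) or the number of bases of a matroid (Azar, Broder, and Frieze~\cite{ABF}). G\"obel, Liu, Manurangsi, and Pappik~\cite{GLMP} turn a rapidly mixing finite chain, including the one for matroids, into an exact sampler with polynomial \emph{expected} time. Their sampler owes its exactness to a rare computation of exponential length, and it is not interruptible.

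We obtain interruptible samplers for both problems, with all computation counted. Call a randomized procedure a \emph{routine} for~$\pi$ if it stops within a fixed time on every run, either fails or returns a state, and returns a state with law exactly~$\pi$ given that it does not fail. Pad the runs of a routine to equal length and repeat it until it succeeds. The result is an interruptible sampler whose running time has geometric tails. Conversely, an interruptible sampler with mean running time at most~$t$, cut off at time~$2t$, is a routine with success probability at least~$1/2$.

\begin{theorem}
\label{matroid}
For a matroid on $n$ elements given by an independence oracle, there is a routine for the uniform distribution on bases that uses only fair bits, takes time polynomial in~$n$, and succeeds with probability at least~$1/16$.

More generally, let an oracle supply strongly log-concave weights $w(B)\in\{1,\dots,2^L\}$ on the bases, with $w(B)\le\Lambda w(B')$ whenever $|B\setminus B'|=1$. Then the same holds for $\pi\propto w$, in time polynomial in $n$, $L$, and~$\Lambda$.
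\end{theorem}

Strong log-concavity is defined in Section~\ref{ingredients}. The weighted statement covers the forests of a graph and the random cluster model with $0<q\le1$ (Example~\ref{forests}).

For continuous distributions we use the customary model of exact simulation~\cite{Devroye}. Real arithmetic, comparisons, elementary functions, and uniform or Gaussian variates have unit cost.

\begin{theorem}
\label{convex}
Each of the following distributions on~$\RR^d$ has a routine whose success probability is at least a positive absolute constant.
\begin{enumerate}
\item[(a)] The density proportional to $e^{-V}$, where $V$ is $\mu$-strongly convex with $\kappa\mu$-Lipschitz gradient, and $\mu$, $\kappa$, and the minimizer are known. The routine uses $O(\kappa^2d\log^2(2\kappa d))$ evaluations of~$\nabla V$ and two of~$V$.
\item[(b)] The uniform distribution on a convex body $\Kc$ given by a membership oracle, where $B(0,r)\subseteq\Kc\subseteq B(0,R)$. The time is polynomial in $d$ and $\log(R/r)$.
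\item[(c)] The density proportional to $e^{-F}$, where $F:\RR^d\to(-\infty,\infty]$ is convex, lower semicontinuous, and given by an evaluation oracle, and $B(0,r)\subseteq\{F\le\inf F+1\}\subseteq B(0,R)$. The time is polynomial in $d$ and $\log(R/r)$.
\end{enumerate}
\end{theorem}

Neither theorem can be deduced from a bound on mixing time, or from an exact sampler with polynomial expected time, used as a black box.

\begin{theorem}
\label{separation}
For each $m$ there is a class of subsets of $\{0,1\}^{2m}$, all containing the origin, on which the lazy single-bit walk has spectral gap at least $c/m^3$, with $c>0$ absolute, and which has the following property. A routine that samples uniformly from every set in the class, with success probability at least~$p$, needs at least $p\,2^{m-2}$ membership queries.
\end{theorem}

Here are the two algorithms in outline. In both, $w$ is the unnormalized target, $\omega$ is auxiliary randomness, and $\chi(\omega)$ is a computable weight that does not involve the candidate~$x$.

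\begin{algorithm}[Matroids]
\label{algM}
Toss a coin. On heads, draw a long uniform seed~$\omega$. Build a basis $x$ one element at a time, using probabilities estimated from Markov chains driven by~$\omega$, and continue only if the estimates met along the way pass certain consistency checks. On tails, guess $x$ blindly, draw $\omega$ from a law that favors defective seeds, and continue only if the checks along~$x$ \emph{fail}. In either case, accept with the probability that gives the pair $(x,\omega)$ total mass $w(x)\chi(\omega)$.
\end{algorithm}

\begin{algorithm}[Densities]
\label{algC}
Run Hamiltonian Monte Carlo, without Metropolis correction, backward in time from a Gaussian point. This yields a starting point~$x$ and the momenta~$\omega$ that would drive the chain forward from~$x$. Run the chain forward with the same~$\omega$, now from the mode, and compute $\chi(\omega)$ from this second trajectory. Accept with the probability that gives the pair $(x,\omega)$ density $w(x)\chi(\omega)$.
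\end{algorithm}

Both algorithms are exact for the same reason: summing $w(x)\chi(\omega)$ over~$\omega$ leaves a multiple of~$w(x)$. The work lies in showing that the acceptance probabilities never exceed one, even for the worst~$\omega$. For matroids, we show that a failed check can always be traced to a specific statistical irregularity of the seed, and that seeds with this irregularity can be generated on purpose. For densities, convexity guarantees that every starting point ends close to the one reference trajectory.

\begin{remark}
(a) We borrow several ideas. Reversing time and imputing the driving randomness come from~\cite{Fill,FMMR}. The second branch of Algorithm~\ref{algM} is a defensive mixture~\cite{Hesterberg}. The principle that a seed which visibly fails can be compressed is familiar in derandomization; see Je\v r\'abek~\cite{Jerabek} and Korten~\cite{Korten}. Other sources are named where they are used.

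(b) The polynomials in Theorems~\ref{matroid} and~\ref{convex}(b,c) have high degree, and we have made no attempt to lower it.
\end{remark}

Section~\ref{rejection} sets up the rejection scheme. Sections~\ref{secM} and~\ref{secC}, which can be read independently, prove Theorems~\ref{matroid} and~\ref{convex}. Section~\ref{secS} compares the routines with other samplers and proves Theorem~\ref{separation}.

\section{Rejection sampling with a product target}
\label{rejection}

Suppose we can draw a pair $(x,\omega)$ with known density $Q(x,\omega)$, and can compute a function $\chi\ge0$ such that
\begin{equation}
\label{dom}
w(x)\chi(\omega)\le Q(x,\omega)\qquad\mbox{for all $x,\omega$.}
\end{equation}
Accept the pair with probability $w(x)\chi(\omega)/Q(x,\omega)$. The accepted $x$ then has subprobability density $w(x)\int\chi$, so we have a routine for $\pi\propto w$. Neither $\int w$ nor $\int\chi$ need be known.

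The algorithm of~\cite{FMMR}, started at a state~$z$ of a finite space, has this form. There $\omega$ is the driving randomness, $P$ is its law, and $\phi_\omega$ is the resulting random map. One has $Q(x,\omega)=\pi(x)P(\omega)\mathbf 1\{\phi_\omega(x)=z\}/\pi(z)$, and $\chi(\omega)$ is proportional to $P(\omega)\mathbf 1\{\phi_\omega\equiv z\}$. Coalescence is thus one way to secure~(\ref{dom}). Section~\ref{secC} uses another. In Section~\ref{secM} we allow (\ref{dom}) to fail for some pairs, and supply those pairs from a second proposal.

\begin{example}
As a toy case, let $w\equiv1$ on $\{0,1\}$ and $\chi\equiv1/16$ on four seeds. With probability $1/2$, draw a uniform seed. Seeds $1,2,3$ propose a fair bit, while the defective seed~$4$ always proposes~$0$. Thinning gives mass $1/16$ to every pair except $(x,\omega)=(1,4)$. With the remaining probability $1/2$, propose a fair bit together with seed~$4$, and accept only the pair $(1,4)$, with probability~$1/4$. Each bit is now returned with probability~$4/16$.
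\end{example}

Exact thinning with a bounded number of fair bits needs some care. Call an experiment \emph{explicit} if it consists of polynomially many successive choices, each from a list of polynomial length, whose conditional probabilities are rationals computable in polynomial time. The experiment is allowed to fail. Write $Q(y)$ for the probability of the sequence of choices~$y$.

\begin{lemma}
\label{bits}
Given an explicit experiment, let $f(y)$ be a dyadic rational, computable in polynomial time, with $0\le f(y)\le Q(y)/2$. Then a procedure using fair bits, and polynomial time on every run, returns each $y$ with probability exactly~$f(y)$ and otherwise fails.
\end{lemma}

\begin{proof}
We may assume that there are always $m$ choices. Round each conditional probability down to a multiple of~$2^{-t}$. Here $t$ is a polynomial so large that no probability loses more than a fraction $1/(2m)$ of its value, and that $2^{tm}f$ is integral. Make the $j$th choice with $t$ fresh bits, allotting to the option $y_j$ an interval of $n_j$ integers. Exactly $\prod n_j\ge2^{tm}Q(y)/2$ bit strings lead to~$y$. The offsets within the intervals, read as a mixed-radix numeral, number these strings $0,1,\dots,\prod n_j-1$. Return $y$ if this number is less than $2^{tm}f(y)$.
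\end{proof}

\section{Details for Algorithm~\ref{algM}}
\label{secM}

\subsection{The ingredients}
\label{ingredients}

\emph{The matroid and its weights:} The ground set is $[n]=\{1,\dots,n\}$, the rank is $r\ge1$, and $\Lambda$ is a positive integer. An independent set~$\sigma$ has \emph{level} $k=r-|\sigma|$. Let $E(\sigma)$ be the set of $i\notin\sigma$ such that $\sigma+i$ is independent. Elements $i,j\in E(\sigma)$ are \emph{parallel over}~$\sigma$ if $j\notin E(\sigma+i)$. This is an equivalence relation, and parallel elements satisfy $E(\sigma+i)=E(\sigma+j)$.

Put $w=0$ off the bases. The weights are \emph{strongly log-concave} if, for every $\sigma$ of level~$2$, the matrix $(w(\sigma+i+j))_{i,j\in E(\sigma)}$ has exactly one positive eigenvalue; see~\cite{ALOV,BH} for equivalent definitions. Uniform weights qualify, because the matrix is then the all-ones matrix minus a positive semidefinite block matrix.

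A \emph{completion} of~$\sigma$ is a sequence $x=(x_1,\dots,x_k)$ that extends $\sigma$ to a basis, and $w(x)$ is the weight of that basis. It suffices to sample a completion of~$\emptyset$ with probability proportional to~$w$.
\medskip

\emph{The constants:} Put
\[
b=\frac1{2n^3\Lambda},\qquad\delta=\frac1{4n},\qquad\eps=\frac{\delta^2b^3}{100n^2},\qquad\beta=1+\eps,\qquad H=2\eps^{-2}.
\]
Then $\beta^{2n}\le2$ and $(\beta/(1-\delta))^n\le2$. A polynomially large integer $T\ge H$ will be fixed in Section~\ref{routineM}. Put $A=2n^2\Lambda T$.
\medskip

\emph{The kernel and its transition rule:} Fix $\sigma$ of level $k\ge1$, and define a kernel $K^\circ$ on its completions as follows. Choose $a\in[k]$ uniformly. If $a<k$, swap $x_a$ and $x_{a+1}$. If $a=k$, replace $x_k$ by an element of $E(\sigma+x_1+\dots+x_{k-1})$, chosen in proportion to the weight of the resulting basis. This kernel is reversible with respect to~$w$, and its positive entries are at least $1/(n^2\Lambda)$.

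Round the off-diagonal entries down to multiples of $1/A$, and put the excess on the diagonal. The resulting kernel~$K$ satisfies
\begin{equation}
\label{round}
\Bigl(1-\frac1{2T}\Bigr)K^\circ(x,y)\le K(x,y)\le K^\circ(x,y),\qquad x\ne y.
\end{equation}
Fix a transition rule $\phi$ for it by listing the moves in a fixed order, so that $\phi(x,u)$ has law $K(x,\cdot)$ when $u$ is uniform on~$[A]$.
\medskip

\emph{The seed and the estimates:} A seed $\omega$ consists of blocks $U^k\in[A]^T$ and $I^k\in[T]^T$ for each level $k\in[r]$. Let $\Omega$ be the set of seeds. All sets of the same level use the same blocks.

Given $\sigma$ of level $k\ge1$, let $X_0$ be its lexicographically first completion, and let $X_t=\phi(X_{t-1},U^k_t)$ for $t\in[T]$. Write $i_t$ for the first entry of~$X_t$. Our coarse estimate of the law of the next element is
\[
p_\sigma(i)=\frac1T\,\#\{t\in[T]:i_t=i\}.
\]
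We refine it by importance sampling. For $m\in[T]$, set $W_m(\sigma)=w(\sigma)$ if $\sigma$ is a basis. Otherwise set
\[
W_m(\sigma)=\frac{W_m(\sigma+i_s)}{p_\sigma(i_s)},\qquad\mbox{where } s=I^k_m.
\]
Finally, put
\[
M(\sigma)=\frac1T\sum_{m=1}^TW_m(\sigma),\qquad S(\sigma)=\sum_{i\in E(\sigma)}M(\sigma+i),\qquad q_\sigma(i)=\frac{M(\sigma+i)}{S(\sigma)}.
\]
Each $W_m$ follows a single chain of sets, so all these rationals are computable in polynomial time. Always $M\ge1$. Note that $S(\sigma)$ and $q_\sigma$ depend only on the blocks of level less than~$k$.

Averaging $W_m(\sigma)$ over $I^k_m$ gives $\sum_{i:\,p_\sigma(i)>0}W_m(\sigma+i)$. By induction, a uniform seed therefore satisfies
\begin{equation}
\label{mean}
\EE M(\emptyset)\le Z:=\sum_xw(x),
\end{equation}
the sum being over the completions of~$\emptyset$.

\subsection{The consistency checks}

For $\sigma$ of level at least~$2$, let $P_\sigma(i,j)=q_{\sigma+i}(j)$, with value $0$ for parallel $i,j$. This is the random walk on $E(\sigma)$ with edge weights $M(\sigma+i+j)$. Write $\lambda_2$ for the second largest eigenvalue.

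\begin{definition}
For a given seed, an independent set $\sigma$ of level $k\ge1$ is \emph{sound} if the following hold.
\begin{enumerate}
\item[(S1)] $M(\sigma+i)\le kn\,\beta^{2k}\Lambda\,M(\sigma+j)$ for all $i,j\in E(\sigma)$, and the same holds without the factor $kn$ when $i$ and $j$ are parallel over~$\sigma$.
\item[(S2)] If $k\ge2$, then $\lambda_2(P_\sigma)\le3k\eps$.
\item[(S3)] $p_\sigma(i)\ge(1-\delta)q_\sigma(i)$ for all $i\in E(\sigma)$.
\item[(S4)] $\beta^{-1}\le M(\sigma)/S(\sigma)\le\beta$.
\end{enumerate}
Bases are sound by convention.
\end{definition}

Soundness can be decided in polynomial time, since (S2) asks whether a certain rational matrix is positive semidefinite. Condition (S1) implies $q_\sigma\ge b$.

Conditions (S3) and (S4) give $p_\sigma(i)\ge(1-\delta)M(\sigma+i)/(\beta M(\sigma))$. So if $x$ is a completion of~$\sigma$ and all the sets $\sigma_a=\sigma+x_1+\dots+x_a$, $0\le a\le k$, are sound, then
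\begin{equation}
\label{telescope}
\prod_{a=1}^kp_{\sigma_{a-1}}(x_a)\ge\Bigl(\frac{1-\delta}\beta\Bigr)^k\frac{w(x)}{M(\sigma)}.
\end{equation}
This is what the first branch of the algorithm needs. For the second branch we must explain each failure of soundness. A failure of (S1) or (S2) can always be passed to a larger set.

\begin{lemma}
\label{inherit}
If all independent sets obtained by adding one or two elements to~$\sigma$ are sound, then $\sigma$ satisfies {\rm(S1)} and {\rm(S2)}.
\end{lemma}

\begin{proof}
For $k=1$, (S1) is the hypothesis on~$w$. Let $k\ge2$ and put $\Lambda'=\beta^{2k-2}\Lambda$.

Suppose $i,j$ are parallel over~$\sigma$. Then they are parallel over $\sigma+l$ for every $l\in E(\sigma+i)=E(\sigma+j)$. Summing (S1) at $\sigma+l$ over these~$l$ gives $S(\sigma+i)\le\Lambda'S(\sigma+j)$.

Suppose they are not parallel, and split the sum $S(\sigma+i)=\sum_lM(\sigma+i+l)$ in two. By (S1) at $\sigma+l$, the terms with $l\in E(\sigma+j)$ total at most $(k-1)n\Lambda'S(\sigma+j)$. Each remaining $l$ is parallel to~$j$ over $\sigma+i$, so its term is at most $\Lambda'M(\sigma+i+j)\le\Lambda'S(\sigma+j)$. Hence $S(\sigma+i)\le kn\Lambda'S(\sigma+j)$. In both cases, (S4) at $\sigma+i$ and $\sigma+j$ now gives (S1).

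For $k=2$, strong log-concavity gives $\lambda_2(P_\sigma)\le0$. For $k\ge3$ we use Oppenheim's theorem~\cite{Opp}, as in~\cite{ALOV}. It reads as follows. Give positive weights to the triangles of a pure two-dimensional complex, and give each edge the total weight of its triangles. If the graph is connected and the walk on each vertex link has $\lambda_2\le\eta$, where $0\le\eta\le1/2$, then the walk on the graph has $\lambda_2\le\eta/(1-\eta)$.

Take the triangle weights $M(\sigma+i+j+l)$. The graph is complete multipartite and connected. The link walks are the $P_{\sigma+l}$, so we may take $\eta=3(k-1)\eps$. The edge weights are $S(\sigma+i+j)$, which by (S4) are within a factor~$\beta$ of the weights defining~$P_\sigma$. By the variational formula, the two spectral gaps are within a factor~$\beta^2$. Therefore $\lambda_2(P_\sigma)\le\eta+2\eta^2+2\eps\le3k\eps$.
\end{proof}

\subsection{From a test to a flow}
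\label{flow}

A failure of (S3) says that a time average of the chain is wrong. We shall express that average through the individual transitions.

A \emph{test} at~$\sigma$ is an integer-valued function $\ell$ on $E(\sigma)$ such that
\[
|\ell|\le\eps^{-2}\qquad\mbox{and}\qquad\sum_iq_\sigma(i)\beta^{\ell(i)}\le1.
\]
The next lemma is a constructive dual form of the two-level entropy inequality of Cryan, Guo, and Mousa~\cite{CGM}.

\begin{lemma}
\label{transfer}
Let $\sigma$ have level at least~$2$ and satisfy {\rm(S1)} and {\rm(S2)}, and let each $\sigma+i$ satisfy {\rm(S4)}. From a test $\ell$ at~$\sigma$ one can compute, in polynomial time, tests $\ell^i$ at the sets $\sigma+i$ such that
\[
\ell^i(j)+\ell^j(i)\ge\ell(i)+\ell(j)-50n/b
\]
whenever $i$ and $j$ are not parallel over~$\sigma$.
\end{lemma}

\begin{proof}
Write $P=P_\sigma$ and $u=\beta^\ell$, and let $D$ be multiplication by~$u$. Since $q_\sigma\ge b$, we have $u\le1/b$. The reversible law $\mu(i)\propto S(\sigma+i)$ of~$P$ is within a factor $\beta^2$ of~$q_\sigma$.

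Work in $L^2(\mu)$. By (S2), $\langle f,Pf\rangle\le\mu(f)^2+3n\eps\|f\|^2$. By the Cauchy--Schwarz inequality, the top eigenvalue of $D^{1/2}PD^{1/2}$ is therefore at most
\[
\mu(u)+3n\eps/b\le1+\eta,\qquad\mbox{where }\eta:=6n\eps/b.
\]
This self-adjoint matrix has nonnegative entries, so its norm obeys the same bound. Hence $\|(DP)^t\|\le b^{-1}(1+\eta)^{t-1}$ for $t\ge1$.

Put $\rho=1/(1+2\eta)$ and compute
\[
v=(I-\rho DP)^{-1}\mathbf 1=\sum_{t\ge0}(\rho DP)^t\mathbf 1.
\]
Then $v\ge1$ and $v\ge\rho u\,Pv$. Also $\|v\|\le1+1/(b\eta)\le1/\eps$ and $\mu\ge b/2$, so $v\le\eps^{-2}$. Define
\[
\ell^i(j)=\Bigl\lfloor\log_\beta\frac{v(j)}{(Pv)(i)}\Bigr\rfloor.
\]
We have $\sum_jP(i,j)\beta^{\ell^i(j)}\le1$ and $|\ell^i|\le1+4\eps^{-1}\log(1/\eps)\le\eps^{-2}$, so these are tests. The inequality $v\ge\rho u\,Pv$ gives
\[
\ell^i(j)+\ell^j(i)\ge\ell(i)+\ell(j)-2-2\log_\beta(1+2\eta).
\]
Finally, $\log_\beta(1+2\eta)\le4\eta/\eps=24n/b$.
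\end{proof}

Fix $\sigma$ of level~$k$ and a test $\ell$ at~$\sigma$. Call a completion $x$ \emph{regular} if the hypotheses of Lemma~\ref{transfer} hold at $\sigma+x_1+\dots+x_a$ for $0\le a\le k-2$. Applying the lemma repeatedly attaches a test to each proper prefix of a regular~$x$. Let $\ell_a(x)$ be the value at $x_a$ of the test attached to $(x_1,\dots,x_{a-1})$. In particular $\ell_1(x)=\ell(x_1)$.

Write $\Delta_a=\ell_a-\ell_{a+1}$, and define a flow on the transitions out of~$x$ by
\[
J(x,y)=\begin{cases}
\frac12[\Delta_a(x)-\Delta_a(y)]&\mbox{if $y$ arises by swapping entries $a$ and $a+1$,}\\
\ell_k(x)-\ell_k(y)&\mbox{if $y$ agrees with $x$ in the first $k-1$ entries.}
\end{cases}
\]
The values at~$y$ that appear here come from the same applications of the lemma as those at~$x$. We have $|J|\le H$ and $J(x,x)=0$. When both states are regular, $J(y,x)=-J(x,y)$.

For a swap, the lemma gives $\Delta_a(x)+\Delta_a(y)\le50n/b$, so $J(x,y)\ge\Delta_a(x)-25n/b$. Under~$K^\circ$, a replacement of the last entry has law exactly $q_{\sigma+x_1+\dots+x_{k-1}}$. Jensen's inequality shows that $\ell_k(y)$ has nonpositive mean under this law. Summing over the $k$ types of move, we obtain
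\begin{equation}
\label{div}
k\sum_yK^\circ(x,y)J(x,y)\ge\ell(x_1)-25n^2/b.
\end{equation}
Put $\bar J(x)=\sum_yK(x,y)J(x,y)$. By~(\ref{round}), this differs from the corresponding mean under $K^\circ$ by at most $H/(2T)\le1$.

\subsection{Imputation of defective seeds}
\label{impute}

A \emph{label} is either a triple $(\sigma,\ell,\mbox{direction})$ or a pair $(\sigma,\pm)$. Here $\ell$ is an integer vector bounded by $\eps^{-2}$, and the direction is forward or backward. Encode labels by binary strings of a common length $O(n\log(1/\eps))$, and let $\Zc$ be the set of all strings of that length. The length does not depend on~$T$.

For each $z\in\Zc$ we define an explicit experiment that produces a seed or fails. Write $\nu_z(\omega)$ for the probability that it produces~$\omega$. It fails if $z$ does not encode a label with $\sigma$ independent and of level $k\ge1$. Otherwise it draws the blocks in the order $U^1,I^1,U^2,I^2,\dots$. All blocks are uniform except one, which is drawn as follows.
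\medskip

\emph{A triple determines the law of~$U^k$:} Fail unless $\ell$ is a test at~$\sigma$. Put $\theta=1/(8H^2)$ and define
\[
K^+(x,y)=K(x,y)\bigl[1+\theta(\bar J(x)-J(x,y))\bigr]
\]
for regular~$x$. For other $x$, put $K^+(x,\cdot)=K(x,\cdot)$. This is a Markov kernel, and it is computable from the blocks of level less than~$k$, which have already been drawn.

In the forward case, run $K^+$ for $T$ steps from the first completion of~$\sigma$ to get $X_0,\dots,X_T$. In the backward case, draw $X_T$ uniformly from $[n]^k$, failing if it is not a completion. Then run $K^+$ to get $X_{T-1},\dots,X_0$, failing unless $X_0$ is the first completion. In both cases, impute $U^k_t$ uniformly from $\{u:\phi(X_{t-1},u)=X_t\}$.

That set has $A\,K(X_{t-1},X_t)$ elements. Hence $|\Omega|\nu_z(\omega)$ equals the probability with which the trajectory was generated, divided by $\prod_tK(X_{t-1},X_t)$.
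\medskip

\emph{A pair determines the law of~$I^k$:} For $m,s\in[T]$ put
\[
Y_m(s)=\frac{W_m(\sigma+i_s)}{p_\sigma(i_s)S(\sigma)},\qquad\bar Y_m=\frac1T\sum_sY_m(s).
\]
These depend only on $U^k$ and the blocks of lower level. If $\max_sY_m(s)\le2$, choose $I^k_m=s$ with probability
\[
\frac1T\Bigl[1\pm\frac\eps{16}\bigl(Y_m(s)-\bar Y_m\bigr)\Bigr].
\]
Otherwise choose $I^k_m$ uniformly.
\medskip

In each of these experiments, the label and the seed produced determine all the choices that were made.

\begin{proposition}
\label{blame}
Given a seed $\omega$ and an independent set that is not sound for it, one can deterministically find, in polynomial time, a label $z$ such that
\[
|\Omega|\,\nu_z(\omega)\ge n^{-n}\,2^{-L-1}\exp(\eps^4T/64).
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be the unsound set, and let $X_0,\dots,X_T$ be its trajectory. Examine the following independent proper supersets of~$\sigma$:
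\begin{itemize}
\item its extensions by one or two elements;
\item its unions with the nonempty prefixes of the $X_t$, and their extensions by one element;
\item the sets visited in computing $W_m(\sigma+i)$, for all $m$ and~$i$.
\end{itemize}
There are polynomially many. If one is unsound, replace $\sigma$ by the first such set and begin again. This happens at most $r$ times, so we may assume that all are sound. By Lemma~\ref{inherit}, $\sigma$ satisfies (S1) and (S2). Consequently every $X_t$ is regular.

\emph{Suppose that {\rm(S3)} fails.} Write $p=p_\sigma$ and $q=q_\sigma$. Their total variation distance is at least $\delta b$, so Pinsker's inequality gives $\sum p\log(p/q)\ge2\delta^2b^2$. The function
\[
\ell=\Bigl\lfloor\log_\beta\frac{1+p/q}2\Bigr\rfloor
\]
is a test at~$\sigma$. Since $(1+p/q)/2\ge\sqrt{p/q}$,
\[
\frac1T\sum_{t=1}^T\ell(i_t)=\sum_ip(i)\ell(i)\ge\frac{\delta^2b^2}\eps-1=\frac{100n^2}b-1.
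\]
By~(\ref{div}) it follows that $\sum_{t=1}^T\bar J(X_t)\ge2T$. Since $|\bar J|\le H\le T$, also $\sum_{t=1}^T\bar J(X_{t-1})\ge0$.

We now use a forward--backward decomposition in the manner of Lyons and Zheng~\cite{LZ}. Consider the two sums
\[
\sum_{t=1}^T\bigl[\bar J(X_{t-1})-J(X_{t-1},X_t)\bigr]\qquad\mbox{and}\qquad\sum_{t=1}^T\bigl[\bar J(X_t)-J(X_t,X_{t-1})\bigr].
\]
When they are added, the $J$ terms cancel. So one of them is at least~$T$, and we choose the corresponding direction. Each summand has absolute value at most~$2H$, and $\log(1+s)\ge s-s^2$ for $|s|\le1/2$. The product of the ratios $K^+/K$ along the trajectory, traversed in the chosen direction, is therefore at least
\[
\exp(\theta T-4H^2\theta^2T)=\exp(\theta T/2)=\exp(\eps^4T/64).
\]
This settles the forward case. In the backward case, guessing $X_T$ costs a factor $n^{-k}$. Reversibility and~(\ref{round}) give
\[
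\prod_{t=1}^T\frac{K(X_t,X_{t-1})}{K(X_{t-1},X_t)}\ge\Bigl(1-\frac1{2T}\Bigr)^T\frac{w(X_0)}{w(X_T)}\ge2^{-L-1},
\]
which supplies the remaining factor.

\emph{Suppose that {\rm(S3)} holds.} Then (S4) fails. By~(\ref{telescope}),
\[
W_m(\sigma+i)\le\bigl(\beta/(1-\delta)\bigr)^{k-1}M(\sigma+i).
\]
Together with (S3), this gives $0\le Y_m(s)\le2$. Since $p_\sigma$ has full support, $\bar Y_m=\sum_iW_m(\sigma+i)/S(\sigma)$, and the average of $\bar Y_m$ over $m$ is~$1$. Thus
\[
\frac1T\sum_m\bigl(Y_m(I^k_m)-\bar Y_m\bigr)=\frac{M(\sigma)}{S(\sigma)}-1.
\]
The right side has absolute value at least $\eps/2$. Choosing $z=(\sigma,\pm)$ to match its sign, we get
\[
\log\bigl(|\Omega|\nu_z(\omega)\bigr)\ge T\Bigl(\frac{\eps^2}{32}-\frac{\eps^2}{64}\Bigr)\ge\frac{\eps^4T}{64}.\qedhere
\]
\end{proof}

\subsection{The routine}
\label{routineM}

Choose $T$ so that the bound in Proposition~\ref{blame} is at least $2^Ln^n|\Zc|$. A polynomial in $n,L,\Lambda$ suffices. Let $\chi(\omega)$ be the largest integer power of~$2$ not exceeding $1/(8|\Omega|M(\emptyset))$.

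Let $x$ be a completion of~$\emptyset$. Call the pair $(x,\omega)$ \emph{good} if all prefixes of~$x$, including the empty one, are sound for~$\omega$. Otherwise call it \emph{bad}, and let $z(x,\omega)$ be the label that Proposition~\ref{blame} finds from the first unsound prefix.

Algorithm~\ref{algM} is the following explicit experiment, thinned by Lemma~\ref{bits}. It begins with a fair coin.
\medskip

\emph{Heads:} Draw $\omega$ uniformly, and draw $x_1,\dots,x_r$ successively from the laws~$p_\sigma$ of the current prefix. Set $f=w(x)\chi(\omega)$ if the pair is good, and $f=0$ otherwise. By~(\ref{telescope}), a good pair is produced with probability at least
\[
\frac12\cdot\frac1{|\Omega|}\cdot\frac{w(x)}{2M(\emptyset)}\ge2f.
\]

\emph{Tails:} Draw $x\in[n]^r$ and $z\in\Zc$ uniformly, and then draw $\omega$ from~$\nu_z$. Set $f=w(x)\chi(\omega)$ if $x$ is a completion, the pair is bad, and $z=z(x,\omega)$. Set $f=0$ otherwise. When $f>0$, these choices have probability
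\[
\frac{\nu_z(\omega)}{2n^r|\Zc|}\ge\frac{2^L}{2|\Omega|}\ge2f,
\]
because $M(\emptyset)\ge1$.
\medskip

So Lemma~\ref{bits} applies. Every pair $(x,\omega)$ receives mass $w(x)\chi(\omega)$ from exactly one sequence of choices. The routine therefore returns $x$ with probability exactly $w(x)\sum_\omega\chi(\omega)$. By Jensen's inequality and~(\ref{mean}), its success probability is
\[
Z\sum_\omega\chi(\omega)\ge\frac Z{16}\,\EE\frac1{M(\emptyset)}\ge\frac1{16}.
\]
This proves Theorem~\ref{matroid}.

\begin{example}
\label{forests}
For $B\subseteq[n]$, let $g(B)$ be the indicator that $B$ is independent. Alternatively, let $g(B)$ be the random cluster weight $q^{-{\rm rank}(B)}\lambda^{|B|}$, for fixed rationals $0<q\le1$ and $\lambda>0$. Adjoin $n$ new elements. For a set $B'$ of new elements with $|B|+|B'|=n$, put
\[
w(B\cup B')=g(B)\,|B|!\,(n-|B|)!.
\]
Up to a constant, these are the coefficients of the polarization of $\sum_Bg(B)y^{n-|B|}\prod_{i\in B}z_i$. Br\"and\'en and Huh~\cite[Sections~3.1 and~4.3]{BH} show that this polynomial and its polarization are Lorentzian. That is, $w$ is a strongly log-concave weighting of the bases of a matroid.

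Here $\Lambda=O(n)$, and $L=O(n\log n)$ after clearing denominators. The marginal law of~$B$ is proportional to~$g$. So Theorem~\ref{matroid} gives polynomial-time routines for the independent sets of a matroid, in particular the forests of a graph, and for these random cluster models.
\end{example}

\section{Details for Algorithm~\ref{algC}}
\label{secC}

\subsection{The ingredients}

In this section $c$ and $C$ are positive absolute constants that may change from line to line. Numbered constants are fixed.
\medskip

\emph{The potential:} Let $V$ be $\alpha$-strongly convex on~$\RR^d$, with $1$-Lipschitz gradient and minimizer~$0$. For use with convex bodies we allow inexact evaluations. We are given fixed measurable functions $\widetilde V$ and $G$ with
\[
|\widetilde V-V|\le\zeta,\qquad|G-\nabla V|\le\zeta,\qquad G(0)=0.
\]
Put $H(x,p)=V(x)+|p|^2/2$ and $e(x,p)=1+|p|^2+|G(x)|^2$.
\medskip

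\emph{The transition rule:} Let $h=1/m$ for an integer~$m$. A leapfrog step performs
\[
p\gets p-\tfrac h2G(x),\qquad x\gets x+hp,\qquad p\gets p-\tfrac h2G(x).
\]
Let $\Psi$ consist of $m$ such steps. As a composition of shears, $\Psi$ is a volume-preserving bijection of~$\RR^{2d}$. Moreover, $\Psi(x,p)=(x',p')$ if and only if $\Psi(x',-p')=(x,-p)$.

The contraction estimate below is of a known type; compare Mangoubi and Smith~\cite{MS} and Chen and Vempala~\cite{CV}.

\begin{lemma}
\label{leap}
Suppose $\zeta\le c\alpha h$. Let $(x',p')=\Psi(x,p)$ and $(y',q')=\Psi(y,q)$, and put $z=x-y$ and $u=p-q$. Then
\begin{gather}
|H(x',p')-H(x,p)|\le Ch\,e(x,p),\qquad e(x',p')\le Ce(x,p),\label{energy}\\
|x'-y'|^2\le|z+u|^2+C|u|^2-c\alpha|z|^2+C\zeta,\label{contract}\\
|x'-y'|^2\le|z+u|^2+C|u|^2-c|G(x)|^2+Ce(y,q).\label{dissipate}
\end{gather}
\end{lemma}

\begin{proof}
First let $\zeta=0$. The successive positions are
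\begin{equation}
\label{positions}
x_j=x+jhp-\sum_{0\le i<j}a_{ij}\nabla V(x_i),
\end{equation}
where $a_{ij}=h^2(j-i)$, halved when $i=0$. Write $a_i=a_{im}$, so that $a_{ij}\le a_i$ and $\sum a_i=1/2$. It follows that $\max_j|x_j-x|\le2|p|+|\nabla V(x)|$. Hence all gradients and momenta along the way are $O(e(x,p)^{1/2})$. One step changes $H$ by
\begin{multline*}
V(x_{j+1})-V(x_j)-\tfrac12\langle\nabla V(x_j)+\nabla V(x_{j+1}),\,x_{j+1}-x_j\rangle\\
+\tfrac{h^2}8\bigl(|\nabla V(x_{j+1})|^2-|\nabla V(x_j)|^2\bigr),
\end{multline*}
which is $O(h^2e(x,p))$. This gives~(\ref{energy}).

Next put $z_i=x_i-y_i$ and $g_i=\nabla V(x_i)-\nabla V(y_i)$. Let $\Gamma=\sum a_i|g_i|$ and $D=\sum a_i\langle g_i,z_i\rangle$. Co-coercivity of the gradient and strong convexity give
\[
D\ge\sum a_i|g_i|^2\ge2\Gamma^2,\qquad D\ge\alpha\sum a_i|z_i|^2.
\]
By~(\ref{positions}), each $z_i$ is within $|u|+\Gamma$ of both $z$ and $z+u$. Expanding $z_m=z+u-\sum a_ig_i$, we find
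\[
|z_m|^2\le|z+u|^2-2D+2\Gamma(|u|+\Gamma)+\Gamma^2\le|z+u|^2-D/4+2|u|^2.
\]
We also have, for each~$i$,
\[
|z|\le|z_i|+|u|+\Gamma,\qquad|\nabla V(x)|\le|g_i|+|\nabla V(y_i)|+|y_i-y|+|u|+\Gamma.
\]
Square these and average with weights~$2a_i$. The results are
\[
\alpha|z|^2\le C(D+|u|^2),\qquad|\nabla V(x)|^2\le C(D+|u|^2+e(y,q)).
\]
This proves (\ref{contract}) and~(\ref{dissipate}).

Now let $\zeta>0$. Formula~(\ref{positions}) shows that using $G$ moves each position by at most~$\zeta$, and hence the final momentum by at most~$2\zeta$. Since $\zeta\le h$, (\ref{energy}) persists. Also $|x'-y'|^2\le(1+\zeta)|z_m|^2+8\zeta$, where $z_m$ refers to exact gradients. Since $\zeta\le c\alpha$, we have $\zeta|z+u|^2\le D/8+C|u|^2$. The other two bounds follow as before, with $D/8$ in place of~$D/4$.
\end{proof}

\subsection{A single reference trajectory}

Choose
\[
N=\lceil C_4\alpha^{-1}\log(2d/\alpha)\rceil,\qquad1/h=\lceil C_3Nd\rceil,\qquad\zeta\le h^3,
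\]
where $C_3$ is a large constant and $C_4$ is large in terms of~$C_3$. The constants $C_1$ and $C_2$ below do not depend on these two.

Given $x_0=x$ and $\omega=(p_1,\dots,p_N)$, define $(x_k,p_k')=\Psi(x_{k-1},p_k)$ for $k\in[N]$. The map $(x,\omega)\mapsto(x_N,p_1',\dots,p_N')$ is a volume-preserving bijection. We draw its image as a standard Gaussian vector and invert it. The resulting pair has the computable density
\[
Q(x,\omega)=(2\pi)^{-d(N+1)/2}\exp\Bigl(-\tfrac12|x_N|^2-\tfrac12\sum_k|p_k'|^2\Bigr).
\]
Let $y_0=0,y_1,\dots,y_N$ be the positions obtained from the origin with the same~$\omega$, and put
\[
\Ec(\omega)=|y_N|^2+\sum_ke(y_{k-1},p_k).
\]
Iterating (\ref{contract}) and summing~(\ref{dissipate}), both with $u=0$, gives
\begin{gather}
|x_N-y_N|^2\le e^{-c\alpha N}|x|^2+CN\zeta\le h^2(|x|^2+1),\label{close}\\
\sum_ke(x_{k-1},p_k)\le C\Bigl(|x|^2+\sum_ke(y_{k-1},p_k)\Bigr).\label{compare}
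\end{gather}
Inequality~(\ref{compare}) also holds with the two sums interchanged.

Write $\gamma(x)=V(x)-|x|^2/2$. By (\ref{energy}) and~(\ref{compare}), the exponent in~$Q$ is within $Ch(\Ec+|x|^2)$ of
\[
-V(x)-\tfrac12|\omega|^2+\gamma(x_N).
\]
Since $|\nabla\gamma(v)|\le2|v|$, (\ref{close}) lets us replace $x_N$ by $y_N$ with an error of the same order. Thus the exponent is within $C_1h(\Ec+|x|^2)$ of
\[
-V(x)-\tfrac12|\omega|^2+\widetilde V(y_N)-\tfrac12|y_N|^2.
\]
Both this expression and the error bound split into a function of~$x$ plus a function of~$\omega$. Define
\begin{align*}
w_h(x)&=\exp\bigl(-V(x)-C_1h|x|^2\bigr),\\
\chi(\omega)&=(2\pi)^{-d(N+1)/2}\exp\bigl(-\tfrac12|\omega|^2+\widetilde V(y_N)-\tfrac12|y_N|^2-C_1h\,\Ec(\omega)\bigr).
\end{align*}
Then, for every $x$ and~$\omega$,
\begin{equation}
\label{sandwich}
\exp\bigl(-2C_1h(\Ec+|x|^2)\bigr)\le\frac{w_h(x)\chi(\omega)}{Q(x,\omega)}\le1.
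\end{equation}

It remains to bound the acceptance probability. Under~$Q$ we have $(x_{k-1},-p_k)=\Psi(x_k,-p_k')$, where $p_k'$ is standard Gaussian and independent of~$x_k$. Apply (\ref{dissipate}) against the fixed point $(0,0)$ of~$\Psi$ to get
\[
\EE|x_{k-1}|^2\le\EE|x_k|^2-c\,\EE|G(x_k)|^2+Cd.
\]
Summing over $k$ bounds both $\EE|x|^2$ and $\sum_k\EE e(x_k,p_k')$ by $CNd$. By~(\ref{energy}), $e(x_{k-1},p_k)\le Ce(x_k,p_k')$. Now (\ref{close}) and the interchanged form of~(\ref{compare}) give
\[
\EE(\Ec+|x|^2)\le C_2Nd.
\]
By Jensen's inequality, the ratio in~(\ref{sandwich}) has mean at least $1/2$ once $C_3\ge4C_1C_2$. We may also assume $C_1h\le\alpha/4$. With Section~\ref{rejection}, this proves the following.

\begin{proposition}
\label{hmc}
Let $0\le w\le w_h$ be measurable, with positive integral. There is a routine for the density proportional to~$w$ whose success probability is at least $\frac12\int w/\int w_h$. It evaluates $G$ at $O(\alpha^{-2}d\log^2(2d/\alpha))$ points, and each of $\widetilde V$ and $w$ at one point.
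\end{proposition}

\begin{proof}[Proof of Theorem~\ref{convex}(a)]
Translate and rescale so that the given potential, now called~$V_0$, has minimizer~$0$ and $1$-Lipschitz gradient. Take $\alpha=1/(2\kappa)$, $\zeta=0$, and $V=V_0-C_1h|x|^2$. This potential meets our assumptions, and $w_h=e^{-V_0}$. Apply Proposition~\ref{hmc} with $w=w_h$.
\end{proof}

\subsection{Convex bodies and general log-concave densities}

We use two consequences of the ellipsoid method~\cite[Sections~4.3, 4.4, and~4.6]{GLS}, for a body presented as in Theorem~\ref{convex}(b). First, one can find an affine map after which the body lies between concentric balls whose radii have ratio at most $(d+1)\sqrt d$. Second, one can minimize a convex function over the body to accuracy~$\eta$. Both algorithms are deterministic, and they take time polynomial in $d$, $\log(R/r)$, and $\log(1/\eta)$.

\begin{proof}[Proof of Theorem~\ref{convex}(b)]
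We may assume $B(0,d)\subseteq\Kc\subseteq B(0,R_0)$, where $R_0=4d^3$. Put $\alpha=R_0^{-2}$ and
\[
V(x)=\psi(\dist(x,\Kc))+\tfrac\alpha2|x|^2,\qquad
\psi(t)=\begin{cases}t^2/4,&t\le4,\\2t-4,&t\ge4.\end{cases}
\]
The first term is the Moreau envelope $\min_y\{2\dist(y,\Kc)+|x-y|^2/4\}$. It is therefore convex with $\frac12$-Lipschitz gradient, and $V$ meets our assumptions.

We need $\widetilde V$ and $G$ with error $\zeta=h^3$, at a cost that does not depend on~$x$. Let $x^*$ be the point of $\Kc$ nearest to~$x$. The gradient of the first term is $(x-x^*)/2$, shortened if necessary to length~$2$. For $|x|\le100R_0^2/\zeta$, round $x$ to a fine grid and minimize the strongly convex function $|x-y|^2$ over $y\in\Kc$. This locates $x^*$ accurately enough in polynomial time. For larger~$x$, move $x$ radially onto the sphere of radius $100R_0^2/\zeta$. This changes both the gradient of the first term and the quantity $\psi(\dist(x,\Kc))-2|x|$ by less than~$\zeta/2$, so the same computation serves.

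Take $w=e^{-1}\mathbf 1_\Kc$. On $\Kc$ we have $V+C_1h|x|^2\le3/4$, so $w\le w_h$. Since $\Kc+B(0,t)\subseteq(1+t/d)\Kc$,
\[
\int w_h\le\int_0^\infty\vol(\Kc+B(0,t))\,\psi'(t)e^{-\psi(t)}\,dt\le\vol(\Kc)\int_0^\infty\psi'(t)e^{t-\psi(t)}\,dt.
\]
The last integral is a finite absolute constant, and Proposition~\ref{hmc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}(c)]
Normalize so that $r=1$ and $F(0)=0$. Then $F\ge-1$ everywhere and $F\le1$ on the unit ball. By convexity along rays from a minimizer, the set $A=\{F\le4d\}$ lies in a ball of radius $O(dR)$. With $n=16d^2$, apply part~(b) to
\[
\Kc=\{(x,v)\in A\times\RR^n:\ |v|\le1-F(x)/n\}.
\]
This is a convex body containing $B(0,1/2)$. The first component $X$ of a uniform point has density $w_0/\int w_0$, where $w_0=(1-F/n)^n$ on~$A$ and $w_0=0$ elsewhere. On~$A$ we have $e^{-F-1}\le w_0\le e^{-F}$.

We restore the tails by a random dilation. Draw an independent standard exponential variable~$S$, and put $Y=e^{S/d}X$. Fail unless $S<1$ or $e^{1/d}X\notin A$. Then return $Y$ with probability
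\begin{equation}
\label{dilate}
\exp(-F(Y)+2S-5)/w_0(X).
\end{equation}
To see that this is at most~$1$, use $F(tx)\ge tF(x)$ for $t\ge1$. If $S<1$, then $F(Y)\ge F(X)-2$. If $S\ge1$ and $e^{1/d}X\notin A$, then $F(Y)\ge4de^{(S-1)/d}\ge F(X)+4(S-1)$. Either bound suffices.

The pair $(Y,S)$ has density $e^{-2s}w_0(e^{-s/d}y)/\int w_0$. For fixed~$y$, the values $s\ge0$ with $e^{-s/d}y\in A$ form a ray $[s_0,\infty)$. Those that reach step~(\ref{dilate}) form the interval $[s_0,s_0+1)$, which has length~$1$. So the output has subprobability density $e^{-5}e^{-F(y)}/\int w_0$, of total mass at least~$e^{-5}$.
\end{proof}

\section{Interruptibility and rapid mixing: comparison and separation}
\label{secS}

\subsection{Comparison}

\emph{Advantages:} A user who allows $k$ repetitions of one of our routines receives an exact sample except with probability $e^{-\Omega(k)}$, and is told when no sample was produced. Unlike in~\cite{GLMP}, no rare long computation has to be completed. Unlike in~\cite{FMMR}, no coalescence has to be detected. For uniform weights, Theorem~\ref{matroid} gives a polynomial-time map from bit strings of a fixed length to bases and a failure symbol, under which all bases have the same number of preimages.
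\medskip

\emph{Disadvantages:} Approximate samplers are much faster. In the setting of Theorem~\ref{convex}(a), high-accuracy samplers now have sublinear dependence on the dimension~\cite{CCRZ,CCLZ}, and we do not know whether a routine can match them. We also do not know whether the dependence on $\Lambda$ in Theorem~\ref{matroid} can be made logarithmic.

\subsection{Separation}

We prove Theorem~\ref{separation} by a degree argument of the kind used for oracle separations (compare Tarui~\cite{Tarui}).
\medskip

\emph{The sets:} Write points of $\{0,1\}^{2m}$ as pairs $(y,z)$ of $m$-bit strings. For a nonzero $u\in\{0,1\}^m$, let $z^0=0,z^1,\dots,z^{|u|}=u$ be the path that turns on the bits of~$u$ from left to right. Put $A=\{0,1\}^m\times\{0\}$ and $B_u=\{0,1\}^m\times\{u\}$. For a family of bits $s=(s_y)_{y\in\{0,1\}^m}$, define
\[
\Xc_{u,s}=A\cup B_u\cup\{(y,z^j):\ s_y=1,\ 0<j<|u|\}.
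\]
This consists of two cubes joined by disjoint paths. Our class consists of~$A$ and all $\Xc_{u,s}$ for which at least half of the bits $s_y$ equal~$1$. The walk holds with probability $1/2$, and otherwise flips a uniform coordinate if the result stays in the set.
\medskip

\emph{The spectral gap:} For a function $f$ on $\Xc_{u,s}$, let $D$ be the sum of its squared differences over the edges. Let $a$ and $a'$ be its means on the two cubes. The Poincar\'e inequality for the cube bounds both $\sum_A(f-a)^2$ and $\sum_{B_u}(f-a')^2$ by~$D$.

Apply the Cauchy--Schwarz inequality along each path with $s_y=1$, and sum over these paths. This gives $2^{m-1}(a-a')^2\le CmD$. It also bounds the sum of $(f-a)^2$ over the vertices of the paths by $Cm^2D$. Hence $\sum(f-a)^2\le Cm^2D$ over the whole set. Each edge has transition probability $1/(4m)$, so the gap is at least $c/m^3$. The same bound holds for the cube~$A$.
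\medskip

\emph{The lower bound:} Suppose a routine for the class makes at most $T\le2^{m-1}$ queries; larger $T$ already satisfies the theorem. We may run it on sets outside the class, declaring failure if it exceeds its bounds. Fix~$u$. The answer to any query about $\Xc_{u,s}$ is either a constant or a single bit~$s_y$. Therefore
\[
\Delta(s)=P(\mbox{output}\in A)-P(\mbox{output}\in B_u)
\]
is a multilinear polynomial in $s$ of degree at most~$T$.

Since $|A|=|B_u|$, exactness gives $\Delta(s)=0$ whenever $s$ has at most $2^{m-1}$ zeros. These values determine all coefficients of $\Delta$ in the variables $1-s_y$. So $\Delta$ vanishes identically. In particular it vanishes at $s=0$, where the set is $A\cup B_u$.

Now run the routine on~$A$. By averaging, there is a $u$ for which it queries a point of $B_u$ with probability at most $\eta=T/(2^m-1)$. Outside that event, it behaves identically on $A$ and on $A\cup B_u$. Hence
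\[
0=\Delta(0)\ge(p-\eta)-\eta,
\]
and $T\ge p(2^m-1)/2\ge p\,2^{m-2}$. This proves Theorem~\ref{separation}.

\begin{remark}
The method of~\cite{GLMP} samples exactly from every set in this class in expected time polynomial in~$m$. By the truncation argument of Section~\ref{intro}, an interruptible sampler needs expected time at least $2^{m-4}$ on some set in the class. So the price of interruptibility can be exponential. Theorems~\ref{matroid} and~\ref{convex} show that for matroids and convex bodies it is at most polynomial.
\end{remark}

\end{document}
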